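# Single Polarization Experiments Determine the Partial Waves of Two Pion Photoproduction on the Nucleon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which measurements fix the $\gamma N\to\pi\pi N$ amplitude when no reaction model is assumed. For every truncation $J_{\max}\ge 3/2$, the cross section and five beam or target asymmetries are shown to determine generic partial waves up to two phases. No double polarization measurement is needed, and none of the three experiments involved can be omitted. Two values of the recoil polarization leave only the overall phase. Finally we show that, even without recoil data, all ratios of $\Delta\pi$ amplitudes are fixed, among them the $d/s$ ratio of the $N^*(1520)$ with its sign.

## 1. The $\gamma N\to\pi\pi N$ reaction and its ambiguities.

The signs of the $s$- and $d$-wave amplitudes for $N^*(1520)\to\Delta\pi$ were obtained in [1,2] from a tree level model of $\gamma p\to\pi^+\pi^-p$. Four sets of couplings reproduce the partial widths, and the interference with the Kroll-Ruderman term selects one of them. The selection depends on the model for all the other terms. Later analyses use much richer data, but still rest on an isobar parametrization [3,4].

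The model independent problem has been approached in two ways. The first works at one kinematical point, where there are eight spin amplitudes and 64 observables [5]. The minimal complete sets found in [6] have 16 observables, including one of triple polarization. They leave an angle dependent phase, so they do not yield partial waves.

The second way truncates the partial wave series. In [7] the case $J_{\max}=1/2$ was solved with the help of beam-recoil observables. For $J_{\max}=3/2$, Fix and Dementjev [8] state that four observables, one of them a recoil polarization, fix the 20 amplitudes up to discrete ambiguities. They exhibit one ambiguity and ask whether others might survive even when all single polarization observables are measured. We answer this question, for generic amplitudes, at all orders $J_{\max}\ge3/2$.

We fix the total energy $W$ and a point of the Dalitz plot. We assume only rotational invariance, parity conservation and $J\le J_{\max}$. Let $\nu=\pm1$ give the spin of the final nucleon along the normal to the plane of the final momenta, and let $t_\nu$ be the set of partial waves with that $\nu$. A statement holds for *generic* $t$ if it holds outside the zeros of some nonzero polynomial in the real and imaginary parts of the independent partial waves. These zeros form a closed set of measure zero.

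We use the observables of [5], regarded as functions of the beam direction. Besides the cross section $I_0$, four experiments require only a polarized beam or only a polarized target:

| experiment | asymmetries |
|---|---|
| linearly polarized beam | $I^c,\ I^s$ |
| circularly polarized beam | $I^\odot$ |
| transversely polarized target | $P_x,\ P_y$ |
| longitudinally polarized target | $P_z$ |

Our results on the partial waves are the following.

**(A)** *Let $J_{\max}\ge3/2$ and let $t$ be generic. If any $t'$ with the same truncation gives the same*

$$I_0,\quad I^\odot,\quad I^c,\quad I^s,\quad P_x,\quad P_y ,$$

*then $t'_\pm=e^{i\alpha_\pm}t_\pm$ with real constants $\alpha_\pm$. The same holds with $P_z$ in place of $I^\odot$. Moreover, for every $t'$ with this truncation, the distance from $t'$ to the set of these solutions is at most a constant, depending on $t$, times the norm of the difference of the polarized cross sections.*

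**(B)** *No beam or target measurement detects $\alpha_\pm$. Any set of beam, target and beam-target observables that leaves only these phases must use linear beam polarization, transverse target polarization, and either circular beam or longitudinal target polarization.*

**(C)** *For generic $t$, one in-plane component of the recoil polarization, measured at two beam directions, fixes $\alpha_+-\alpha_-$. The two directions must lie off the plane and must not be mirror images in it.*

Together, (A) and (B) classify the complete combinations of the four experiments in the table. The asymmetries in (A) have already been measured for $\gamma p\to\pi^0\pi^0p$, although in projections of the full distribution [4,9]. We prove (B) and (C) in section 3, and (A) in sections 4 and 5. Section 6 returns to the $N^*(1520)$.

## 2. Partial waves and observables.

We work in the center of mass frame, hold the final momenta fixed in the $xz$ plane, and rotate the initial state. Let $\lambda=\pm1$ be the photon helicity, $\mu=\pm1/2$ the target spin along the beam, and $h=\lambda+\mu$. If $R\in SU(2)$ takes the $z$ axis to the beam direction, then

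$$T_{\nu\lambda\mu}(R)=\sum_{J=|h|}^{J_{\max}}\sum_M t^{JM}_{\nu\lambda\mu}\,D^J_{Mh}(R). \tag{1}$$

Up to the choice of axes, this is the expansion of [7,8].

As in single pion production [10], it helps to turn the amplitudes into polynomials. Let $z=(z_1,z_2)$ be the first column of $R$. The function $D^J_{Mh}$ is homogeneous of degree $J+h$ in $z$ and of degree $J-h$ in $\bar z$. Multiplying it by $(|z_1|^2+|z_2|^2)^{J_{\max}-J}=1$ raises the degrees to $J_{\max}\pm h$. The polynomials of these degrees form a space of dimension $(J_{\max}+1)^2-h^2=\sum_J(2J+1)$. Hence they correspond one to one to the partial waves.

We put $J_{\max}=n-1/2$, $\zeta=z_1/z_2$ and $\omega=\bar\zeta$, and drop the known powers of $z_2$ and $\bar z_2$. Then

$$F_\nu\equiv T_{\nu,1,-1/2}\in\mathcal F,\qquad G_\nu\equiv T_{\nu,1,1/2}\in\mathcal G .$$

Here $\mathcal F$ consists of the polynomials of degree at most $n$ in $\zeta$ and $n-1$ in $\omega$. For $\mathcal G$ the degrees are $n+1$ and $n-2$.

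For any polynomial $p$ we write $p^r(\zeta,\omega)=p(\omega,\zeta)$, and $\tilde p$ for $p$ with conjugated coefficients. The complex conjugate of the value of $p$ is the value of $\tilde p^{\,r}$.

Consider the reflection $y\to-y$. It preserves the final momenta, multiplies the final state by $\nu$ times a fixed phase, and replaces $R$ by $R^*$. With photon polarization vectors $(\hat x+i\lambda\hat y)/\sqrt2$, it takes $|\lambda,\mu\rangle$ to $2\mu\,|-\lambda,-\mu\rangle$. Therefore

$$T_{\nu,-1,-1/2}=c\,\nu\,G_\nu^r,\qquad T_{\nu,-1,1/2}=-c\,\nu\,F_\nu^r , \tag{2}$$

with a constant $|c|=1$. The polynomials $F_\pm$ and $G_\pm$ are unconstrained. They contain $4(J_{\max}+1)^2-5$ complex numbers, in agreement with [8].

Without recoil analysis one measures elements of the matrix

$$\rho_{\lambda\mu,\lambda'\mu'}=\sum_\nu T_{\nu\lambda\mu}T^*_{\nu\lambda'\mu'} .$$

Inserting eq. (2), we obtain

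$$\begin{aligned}
\sum_\mu\rho_{1\mu,1\mu}&=A=\sum_\nu\,(F_\nu\tilde F^r_\nu+G_\nu\tilde G^r_\nu),\\
\sum_\lambda\rho_{\lambda\frac12,\lambda\frac12}&=A'=\sum_\nu\,(F^r_\nu\tilde F_\nu+G_\nu\tilde G^r_\nu),\\
-c\sum_\mu\rho_{1\mu,-1\mu}&=B=\sum_\nu\nu\,(G_\nu\tilde F_\nu-F_\nu\tilde G_\nu),\\
\sum_\lambda\rho_{\lambda\frac12,\lambda-\frac12}&=C=\sum_\nu\,(G_\nu\tilde F^r_\nu-F^r_\nu\tilde G_\nu).
\end{aligned}\tag{3}$$

Up to known factors, and signs that depend on conventions, these are $I_0(1\pm I^\odot)$, $I_0(1\pm P_z)$, $I_0(I^c\pm iI^s)$ and $I_0(P_x\pm iP_y)$. A polynomial in $\zeta,\omega$ is fixed by its values at $\omega=\bar\zeta$. Thus the observables of (A) give the polynomials $(A,B,C)$, or $(A',B,C)$.

For $J_{\max}=1/2$ one has $G_\nu=0$ and $B=C=0$. Only four real numbers are then measured for six unknowns, so the restriction $n\ge2$ is necessary.

## 3. Ambiguities left by fewer experiments.

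The matrix $\rho$ does not depend on the phases $\alpha_\pm$. This is the analogue of the incoherence of reflectivity sectors [11], and a discrete case of it appears in [7].

To prove the rest of (B), regard $F$ and $G$ as columns indexed by $\nu$. Let $Z=\mathrm{diag}(1,-1)$ and let $U\in U(2)$ be constant.

i) Without linear beam polarization, only the elements with $\lambda=\lambda'$ are measured. By eq. (2) they are invariant under $F\to UF$, $G\to UG$.

ii) Without transverse target polarization, only the elements with $\mu=\mu'$ are measured. They are invariant under $F\to ZUZF$, $G\to UG$.

iii) The replacement $(F,G)\to(-\tilde F,\tilde G)$ turns $T_{\nu\lambda\mu}$ into $c\nu\,T^*_{\nu,-\lambda,-\mu}$. On each initial spin it preserves $1,\sigma_x,\sigma_y$ and reverses $\sigma_z$. It is therefore invisible unless circular or longitudinal polarization is used. This is the conjugation ambiguity of [8].

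For generic $t$ and non-diagonal $U$, none of these operations reduces to a change of $\alpha_\pm$. This proves (B).

For (C), the in-plane recoil polarization at beam direction $k$ is governed by

$$\sum_{\lambda\mu}T_{+\lambda\mu}T^*_{-\lambda\mu}=S(k)-S(k')\equiv\Xi(k),\qquad S=\sum_\mu T_{+,1,\mu}T^*_{-,1,\mu},$$

where $k'$ is the mirror image of $k$. One component measures $\mathrm{Re}\,[e^{i(\alpha_+-\alpha_-)}\Xi(k)]$, up to a known constant phase inside the bracket. Two directions $k_1,k_2$ therefore fix $\alpha_+-\alpha_-$ whenever $\mathrm{Im}\,\Xi(k_1)\Xi(k_2)^*\ne0$.

This expression is a polynomial in the partial waves and their conjugates, and it is not identically zero. Indeed, for $n\ge2$ the space $\mathcal F$ contains a product of three linear factors that vanishes at any three given directions and not at a fourth. So $F_\pm$ can be prescribed at $k_1,k_1',k_2,k_2'$, and we can arrange $\Xi(k_1)=1$, $\Xi(k_2)=i$. This proves (C).

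## 4. From one configuration to generic amplitudes.

A Jacobian of maximal rank, which is the criterion of [7], excludes only continuous ambiguities. To exclude discrete ones we adapt an argument used by Connelly for the rigidity of frameworks [12] and by Chiantini and Ottaviani for tensor decompositions [13]. We give it in full.

We treat $u_\nu=(F_\nu,G_\nu)$ and $v_\nu=(\tilde F_\nu,\tilde G_\nu)$ as independent complex variables, and write $x=(u_+,v_+,u_-,v_-)$. Physical points are those where $v_\nu$ is the conjugate of $u_\nu$. The data, $(A,B,C)$ or $(A',B,C)$, define a map

$$\Phi(x)=\Phi_+(u_+,v_+)+\Phi_-(u_-,v_-),$$

with bilinear $\Phi_\nu$ read from eq. (3). Let $\mathcal T(x)$ be the image of the differential $d\Phi_x$, and define

$$K_\nu(x)=\{u:\ \Phi_\nu(u,v)\in\mathcal T(x)\ \text{for all } v\},$$
$$\tilde K_\nu(x)=\{v:\ \Phi_\nu(u,v)\in\mathcal T(x)\ \text{for all } u\}.$$

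These linear spaces contain $u_\nu$ and $v_\nu$ respectively. The kernel of $d\Phi_x$ contains the variations

$$\delta u_\nu=\epsilon_\nu u_\nu,\qquad \delta v_\nu=-\epsilon_\nu v_\nu . \tag{4}$$

Suppose that at one point $x_0$, not necessarily physical, the four vectors are nonzero and

**(I)** the kernel of $d\Phi$ has dimension 2;

**(II)** for each $\nu$, either $K_\nu$ or $\tilde K_\nu$ has dimension 1.

We show that (A) follows.

By eq. (4), condition (I) says that $d\Phi$ has the largest possible rank, so it persists wherever a certain minor is nonzero. On that set the linear equations defining $\mathcal T(x)$ depend rationally on $x$. Condition (II) is then another maximal rank condition. Hence (I) and (II) hold outside the zeros of a nonzero polynomial in $x$.

Let $V$ be the smallest algebraic variety containing the image of $\Phi$. It is irreducible, and its dimension is the maximal rank of $d\Phi$. Its singular points form a proper subvariety, which cannot contain the whole image. Outside the zeros of a second nonzero polynomial, $\Phi(x)$ is therefore a smooth point of $V$.

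A nonzero polynomial in $(u,v)$ cannot vanish at all physical points. So, for a generic physical $x$, (I) and (II) hold and $\mathcal T(x)$ is the tangent space of $V$ at $\Phi(x)$.

Now let $x'$ be any physical point with $\Phi(x')=\Phi(x)$. Differentiating the equations of $V$ at $x'$ shows that $\mathcal T(x')$ lies in the same tangent space:

$$\mathcal T(x')\subset\mathcal T(x).$$

All vectors $\Phi_\nu(u'_\nu,v)$ and $\Phi_\nu(u,v'_\nu)$ belong to $\mathcal T(x')$. Hence $u'_\nu\in K_\nu(x)$ and $v'_\nu\in\tilde K_\nu(x)$. By (II) and conjugation, $u'_\nu=c_\nu u_\nu$ and $v_\nu'=c_\nu^*v_\nu$ for some numbers $c_\nu$.

The equality of the data now reads

$$\sum_\nu(|c_\nu|^2-1)\,\Phi_\nu(u_\nu,v_\nu)=0 .$$

Thus $\delta u_\nu=(|c_\nu|^2-1)u_\nu$, $\delta v_\nu=0$ is in the kernel of $d\Phi_x$. By (I) it has the form of eq. (4), so $|c_\nu|=1$. This is the uniqueness claimed in (A).

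For the error bound, (I) shows that the real differential is injective transverse to the two phases. This gives the bound near the solutions $e^{i\alpha_\pm}t_\pm$. On a compact set away from them the difference of the data has a positive minimum, by uniqueness. For large $t'$ that difference grows quadratically, because the integrated cross section is a positive definite quadratic form. The bound therefore holds for all $t'$.

## 5. An explicit configuration for every $J_{\max}$.

It remains to find $x_0$. We choose nearly all entries to be monomials, so that the differential splits into blocks with small overlaps, in the spirit of [14]. We write $p_{ij}$ for the coefficient of $\zeta^i\omega^j$ in $p$, and call $i$ the column and $j$ the row. Put

$$P=\omega^{n-1},\qquad \Gamma=\zeta^{n+1}\omega^{n-2},\qquad Q=\begin{cases}\zeta^n,& n\ge3,\\ \zeta(1+\omega),& n=2.\end{cases}$$

We take $u_-=(0,1)$ and $v_-=(0,\Gamma)$, together with

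$$u_+=(Q,1),\quad v_+=(P,0)\quad\text{for }(A,B,C),$$
$$u_+=(P,0),\quad v_+=(Q,-1)\quad\text{for }(A',B,C).$$

In both cases the differential can be written as

$$\begin{aligned}
\delta A&=\tfrac12\,Q\,(y+y')^r+P^rk_1+\Gamma^rk_2+k_3^r,\\
\delta B&=Qa+Pb+y+\Gamma d,\\
\delta C&=Q^ra+P^rb+y'^{\,r}-\Gamma d^{\,r},
\end{aligned}\tag{5}$$

with independent variables $a,b,k_2,k_3\in\mathcal G$ and $d,y,y',k_1\in\mathcal F$. In both cases $d=\delta F_-$ and $k_2=\delta G_-$, and the other variables are

| | $a$ | $b$ | $y$ | $y'$ | $k_1$ | $k_3$ |
|---|---|---|---|---|---|---|
| $A$ | $-\delta\tilde G_+$ | $\delta G_+$ | $\delta\tilde F_+-\delta\tilde F_-$ | $\delta\tilde F_++\delta\tilde F_-$ | $\delta F_+$ | $\delta\tilde G_++\delta\tilde G_-$ |
| $A'$ | $\delta G_+$ | $-\delta\tilde G_+$ | $\delta F_+-\delta\tilde F_-$ | $\delta F_++\delta\tilde F_-$ | $\delta\tilde F_+$ | $\delta\tilde G_-$ |

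The $k$ terms span the space $\mathcal N$ of monomials whose (column, row) lies in one of the rectangles

$$[n-1,2n-1]\times[0,n-1],\quad [n-2,2n-1]\times[n+1,2n-1],\quad [0,n-2]\times[0,n+1].$$

In the case $A'$ there is an extra term $-a$ in $\delta A$. It lies in the first and third rectangles, and we have absorbed it by shifting $k_1$ and $k_3$.

The rectangles overlap only at $(n-2,n+1)$. Hence the $k$ terms alone have a kernel of dimension one. From now on $(A,B,C)$ denotes an element of $\mathcal T=\mathcal T(x_0)$.

### The kernel.

For $n\ge3$ the terms of eq. (5) occupy the following rectangles.

| variable | in $B$ | in $C$ |
|---|---|---|
| $a$ | $[n,2n+1]\times[0,n-2]$ | $[0,n+1]\times[n,2n-2]$ |
| $b$ | $[0,n+1]\times[n-1,2n-3]$ | $[n-1,2n]\times[0,n-2]$ |
| $y$ or $y'$ | $[0,n]\times[0,n-1]$ | $[0,n-1]\times[0,n]$ |
| $d$ | $[n+1,2n+1]\times[n-2,2n-3]$ | $[n+1,2n]\times[n-2,2n-2]$ |

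One reads off

$$\begin{aligned}
&a_{ij}=B_{n+i,j},&& b_{ij}=C_{n-1+i,j} &&(i\ge1,\ j\le n-3),\\
&a_{ij}=C_{i,n+j},&& b_{ij}=B_{i,n-1+j} &&(j\ge1,\ i\le n).
\end{aligned}$$

At the remaining corner, $d$ cancels in the sums

$$2a_{n+1,n-2}=B_{2n+1,n-2}+C_{n+1,2n-2},\qquad 2b_{n+1,n-2}=B_{n+1,2n-3}+C_{2n,n-2}.$$

The table also gives three relations obeyed by every element of $\mathcal T$:

$$C_{n,n-1}=0,\qquad B_{1,n}=C_{n,1},\qquad B_{n+2,n-1}+C_{n+2,n-1}=0. \tag{6}$$

The second compares two copies of $b_{11}$, and the third two copies of $d_{11}$.

For $n=2$, the polynomials $a=\sum a_i\zeta^i$ and $b=\sum b_i\zeta^i$ are cubic. Expanding eq. (5) gives the triangular system

$$\begin{aligned}
2a_3&=B_{41}+C_{41},& a_2+2a_3&=B_{40}+C_{31},& a_1+a_2&=C_{21},\\
b_1&=C_{20},& b_2+a_2&=B_{30}+C_{30},& 2b_3+a_2&=B_{31}+C_{40},
\end{aligned}\tag{7}$$

and the relations

$$C_{22}=0,\qquad B_{50}+C_{32}=0,\qquad A_{32}=0. \tag{8}$$

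Suppose now that $B=C=0$. For every $n\ge2$, the formulas above force $a$ and $b$ to be constants $a_0$ and $b_0$. The columns $i\ge n+1$ of $B$ then give $d=0$, and the remaining ones give $y=y'=-a_0Q-b_0P$. Since $QP^r\in\mathcal N$, it follows that $A\in-a_0QQ^r+\mathcal N$.

Define

$$[A]=\sum_{i=n-1}^{2n-1}A_{in}\,\zeta^i .$$

This vanishes on $\mathcal N$. Also $[QQ^r]=\zeta^n$ for $n\ge3$, and $[QQ^r]=\zeta+\zeta^2$ for $n=2$. We have shown that

$$(A,0,0)\in\mathcal T\ \Longrightarrow\ [A]\ \text{is a multiple of}\ [QQ^r]. \tag{9}$$

If $A=0$ as well, then $a_0=0$. The constant $b_0$ is free, and it fixes the $k$'s up to their one dimensional kernel. This proves (I).

### The spaces $K_\nu$.

For $\nu=+$ we examine an element $(F,G)$ of $K_+$ in the case $A$, and an element $(F,-G)$ of $\tilde K_+$ in the case $A'$. For $\nu=-$ we examine an element $(F,G)$ of $K_-$ in both cases. We must show that $(F,G)$ is a multiple of $(Q,1)$ for $\nu=+$, and of $(0,1)$ for $\nu=-$.

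Pairing the element with $(X,0)$ gives

$$(FX^r,\ \nu GX,\ GX^r)\in\mathcal T\qquad\text{for all }X\in\mathcal F. \tag{10}$$

The one exception is the case $A'$ with $\nu=-$, where the first entry is $F^rX$. For $\nu=-$ we also pair it with $(0,Y)$:

$$(GY^r,\ FY,\ -F^rY)\in\mathcal T\qquad\text{for all }Y\in\mathcal G. \tag{11}$$

*First step: the form of $G$.* Let $n\ge3$ and apply the three relations (6) to eq. (10).

- The first, for all $X$, removes the columns $1,\dots,n$ of $G$.
- The second, with $X=\zeta\omega^l$, gives $G_{0,n-l}=0$ for $0\le l\le n-1$. So column 0 is a constant.
- The third, with the same $X$, gives $(\nu+\delta_{l1})\,G_{n+1,n-1-l}=0$ for $1\le l\le n-1$.

For $n=2$, the first relation (8) gives $G_{10}=G_{20}=0$, and the second gives $(\nu+1)G_{30}=0$.

In all cases $G$ is a constant plus $\beta\Gamma$, with $\beta=0$ if $\nu=+$. Subtracting a multiple of $(Q,1)$ or $(0,1)$, we may assume $G=\beta\Gamma$.

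*Second step: the form of $F$.* The vector $(0,-\Gamma X,\Gamma X^r)$ belongs to $\mathcal T$, as one sees by taking $d=-X$. So eq. (10) reduces to $(FX^r,0,0)\in\mathcal T$.

Suppose that some row of $F$ is a nonzero polynomial $\phi(\zeta)$ of degree $m$. A monomial $X$ can be chosen so that row $n$ of $FX^r$ equals $\zeta^l\phi$, for any $0\le l\le n-1$.

- If $m\ge1$, the choices $l=n-1$ and $l=n-2$ give nonzero values of $[FX^r]$ with different degrees.
- If $m=0$, the choice $l=n-1$ gives a nonzero multiple of $\zeta^{n-1}$.

Both contradict eq. (9). Hence $F=0$, which settles $\nu=+$.

In the exceptional case the same argument applies to the rows $j\ge1$ of $F^r$. For $\nu=-$ we are thus left, in either case, with $F=H(\omega)=\sum_{j=0}^{n-1}H_j\omega^j$.

*Third step: $\nu=-$.* Equation (11) has become

$$(\beta\Gamma Y^r,\ H(\omega)Y,\ -H(\zeta)Y)\in\mathcal T. \tag{12}$$

For $n\ge3$, take $Y=\zeta^i\omega$ with $1\le i\le n$. The second relation (6) gives $\delta_{i1}H_{n-1}+H_{n-i}=0$, so $H=0$. Next take $Y=\zeta^2\omega^{n-2}$. Then $[\Gamma Y^r]=\zeta^{2n-1}$, and eq. (9) gives $\beta=0$.

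For $n=2$, the relation $A_{32}=0$ with $Y=\zeta^2$ gives $\beta=0$. To remove $H$, consider an element of $\mathcal T$ with $B_{ij}=0$ for $i\ge3$ and $C_{ij}=0$ for $j\ge1$. By eq. (7), $a_1=a_2=a_3=0$, $b_1=C_{20}$ and $b_2=C_{30}$. With $\sigma=y+y'$, eq. (5) gives

$$\sigma_{10}=B_{10}-2a_0,\quad \sigma_{20}=B_{20},\quad \sigma_{11}=B_{11}-b_1-2a_0,\quad \sigma_{21}=B_{21}-b_2,$$

$$2A_{12}=\sigma_{10}+\sigma_{20},\qquad 2A_{22}=\sigma_{11}+\sigma_{21}.$$

Therefore

$$2(A_{12}-A_{22})=B_{10}+B_{20}-B_{11}-B_{21}+C_{20}+C_{30}.$$

The vectors (12) with $Y=\zeta$ and $Y=\zeta^2$ are of this type. They give $H_0-2H_1=0$ and $-2H_1=0$, so $H=0$.

This proves (II) for every $n\ge2$, and with it (A).

## 6. The $N^*(1520)\to\Delta\pi$ amplitudes.

We now return to the problem of [1]. Take the $z$ axis along the momentum of the $\pi N$ pair that forms the $\Delta$. As Dalitz variables use its invariant mass squared $s$ and its decay angle $\theta$, with $\sin\theta\ne0$ fixed.

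We make the usual assumption that the partial waves continue analytically from a physical interval of $s$ to the $\Delta$ pole $s_\Delta$, where their residues factorize. In the helicity formalism [15] this reads

$$t^{JM}_{\nu\lambda\mu}=\frac{N_\nu\,w_{\nu M}(\theta)\,\mathcal H^J_{M\lambda\mu}}{s-s_\Delta}+\text{regular terms},\qquad w_{\nu M}=d^{3/2}_{M,1/2}(\theta)-i\nu\,d^{3/2}_{M,-1/2}(\theta), \tag{13}$$

for $|M|\le3/2$. The $\mathcal H^J_{M\lambda\mu}$ are the $\gamma N\to\Delta\pi$ partial waves, with $M$ the $\Delta$ helicity. The nonzero factor $N_\nu$ contains the decay constant and the Wigner rotation of the nucleon spin. Nothing is assumed about the form of the regular terms.

**(D)** *Let the truncation hold on the interval, and let $t$ be generic in the sense of (A) at one of its points. Then any two amplitudes $t,t'$ of the form (13), with nonzero residues and the same six observables on the interval, satisfy $\mathcal H'=\chi\,\mathcal H$ for a single complex number $\chi$.*

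To prove this, label the waves by $\alpha=(J,M,\lambda,\mu)$. The exceptional set of (A) is closed, so (A) holds on a subinterval. There

$$t'_{+\alpha}\,t_{+\beta}=t'_{+\beta}\,t_{+\alpha}\qquad\text{for all }\alpha,\beta .$$

This identity contains neither the unknown phases nor any complex conjugate, so it continues analytically to $s_\Delta$. Its double pole gives

$$w_{+\alpha}w_{+\beta}\,(\mathcal H'_\alpha\mathcal H_\beta-\mathcal H'_\beta\mathcal H_\alpha)=0 .$$

Now $|w_{\nu M}|^2$ equals $\frac34\sin^2\theta$ for $|M|=3/2$, and $\frac14(1+3\cos^2\theta)$ for $|M|=1/2$. Neither vanishes, so $\mathcal H'$ is proportional to $\mathcal H$.

For $J=3/2$ and fixed initial helicities, the $\Delta\pi$ wave of orbital momentum $L$ has an $M$ dependence of parity $(-1)^L$. The even part therefore isolates $J^P=3/2^-$:

$$E_M\equiv\tfrac12\big(\mathcal H^{3/2}_{M}+\mathcal H^{3/2}_{-M}\big)=a_s+a_d\,\big(M^2-\tfrac54\big),\qquad \frac{a_d}{a_s}=\frac{E_{3/2}-E_{1/2}}{E_{3/2}+E_{1/2}} . \tag{14}$$

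By (D), the data fix this complex ratio.

The $N^*\Delta\pi$ vertex of [1] is $f+g\,(\vec S_\Delta\cdot\vec q\,)^2/m_\pi^2$. It contributes to $a_s$ and $a_d$ in the proportion

$$\big(f+\tfrac54\,g\,q^2/m_\pi^2\big)\ :\ g\,q^2/m_\pi^2 .$$

At $q\simeq228$ MeV, the four solutions of [1] give

| solution | $f$ | $g$ | $s$-wave | $d$-wave |
|---|---|---|---|---|
| (a) | $-0.19$ | $0.18$ | $0.41$ | $0.48$ |
| (b) | $1.03$ | $-0.18$ | $0.43$ | $-0.48$ |
| (c) | $-1.03$ | $0.18$ | $-0.43$ | $0.48$ |
| (d) | $0.19$ | $-0.18$ | $-0.41$ | $-0.48$ |

Suppose that (D) applies on an interval of $W$, and that the $\Delta\pi$ waves continue in $W$ to the $N^*(1520)$ pole. There eq. (14) becomes the ratio of the two residues, whatever the background. It separates (b) and (c) from (a) and (d), and it gives the magnitude and phase of the ratio as well.

The remaining sign, which distinguishes (b) from (c), has a meaning only relative to a reference amplitude. In [1] the reference is the Kroll-Ruderman term. By (D), any one $\Delta\pi$ wave that is regular and nonzero at the pole can serve instead, provided theory supplies its phase. No description of the other waves is needed.

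## 7. Summary.

At every order $J_{\max}\ge3/2$, three single polarization experiments determine generic $\gamma N\to\pi\pi N$ partial waves up to two phases, with no discrete ambiguity. None of the three can be dropped. Two recoil measurements leave only the overall phase, so generically no further ambiguity survives the full set of single polarization observables, which answers the second question raised in [8]. The ratios of $\Delta\pi$ amplitudes, whose signs were extracted in [1] within a model, are fixed by the beam and target data alone.

These are uniqueness statements for exact, fully differential data and a truncated series. We have made no fit, and have not estimated the constant in the error bound or the stability of the continuation to the poles. We have not checked whether a particular model amplitude is generic. The minimality we prove concerns experiments, and the smallest number of individual observables remains open.

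## References

1. E. Oset, F. Cano, J. A. Gómez Tejedor, E. Hernández and M. J. Vicente Vacas, hep-ph/9507361.
2. J. A. Gómez Tejedor, F. Cano and E. Oset, Phys. Lett. B 379 (1996) 39.
3. V. Sokhoyan et al., Eur. Phys. J. A 51 (2015) 95.
4. T. Seifen et al., arXiv:2207.01981.
5. W. Roberts and T. Oed, Phys. Rev. C 71 (2005) 055201.
6. P. Kroenert, Y. Wunderlich, F. Afzal and A. Thiel, Phys. Rev. C 103 (2021) 014607; see also H. Arenhövel and A. Fix, Phys. Rev. C 89 (2014) 034003.
7. A. Fix and H. Arenhövel, Phys. Rev. C 87 (2013) 045503.
8. A. Fix and I. Dementjev, arXiv:2206.11432.
9. D. Krambrich et al., Phys. Rev. Lett. 103 (2009) 052002.
10. A. S. Omelaenko, Yad. Fiz. 34 (1981) 730; Y. Wunderlich, R. Beck and L. Tiator, Phys. Rev. C 89 (2014) 055203.
11. S. U. Chung and T. L. Trueman, Phys. Rev. D 11 (1975) 633.
12. R. Connelly, Discrete Comput. Geom. 33 (2005) 549.
13. L. Chiantini and G. Ottaviani, SIAM J. Matrix Anal. Appl. 33 (2012) 1018.
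14. J. Draisma, J. Pure Appl. Algebra 212 (2008) 349.
15. M. Jacob and G. C. Wick, Ann. Phys. 7 (1959) 404.
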